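# A short proof of the asymptotic equivalence of binned medians and Gaussian regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Zhou (2009) proved that the bin medians in nonparametric regression are asymptotically equivalent to Gaussian observations, even for losses that grow polynomially in the sample size. We give a short, direct proof based on Jensen's inequality and an algebraic identity for a pair of observations. It needs no intermediate experiment, no normalising constant, no estimate of the mean log-likelihood ratio and no moderate deviation theorem. It also gives a nonasymptotic bound, covers even bin sizes, and shows that the equivalence for medians holds without the global regularity assumption on the error density.

## 1. The theorem and previous work

Let
$$Y_i=f(i/n)+\xi_i,\qquad 1\le i\le n=mT,$$
where the $\xi_i$ are i.i.d. with density $h$ and distribution function $H$. Divide the indices into $T$ consecutive bins of size $m$. Consider the following laws:

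- $E_f$ is the law of $(Y_i)$, and $F_f$ is the law of the $T$ bin medians. For even $m$, the median is the average of the two middle observations.
- $E_f^*$ and $F_f^*$ are the same laws after $f(i/n)$ is replaced by $f(j/T)$ throughout bin $j$.
- $G_f=\bigotimes_{j\le T}N\big(f(j/T),\,1/(4mh(0)^2)\big)$.

Cai and Zhou [4] use two assumptions on $h$.

**(A1)** Put $r_a=\log\big(h(\xi_1-a)/h(\xi_1)\big)$. There are $C,\varepsilon>0$ such that, for $|a|<\varepsilon$ and $|ta|<\varepsilon$, the mean $\mathbb Er_a$ is finite and at most $Ca^2$, and
$$\mathbb E\exp\big(t(r_a-\mathbb Er_a)\big)\le \exp(Ct^2a^2).$$

**(A2)** $H(0)=\frac12$, $h(0)>0$, and $|h(x)-h(0)|\le Cx^2$ in a neighbourhood of $0$.

They work in the setting
$$T\asymp n^{2/3}/\log n,\qquad |f(x)-f(y)|\le M|x-y|^d,\qquad d>3/4. \tag{1}$$

Their main result, in [4, §2.3], is that the following pairs of experiments are asymptotically equivalent for losses bounded by a power of $n$:

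- $(E,E^*)$, under (A1). This is their Theorem 1.
- $(F^*,G)$, under (A2). This is their Theorem 2.
- Consequently $(F,G)$, under (A1) and (A2) together.

Their proofs show that the likelihood ratio is $1+o(1)$ outside an event of probability smaller than every power of $1/n$. It follows that a procedure has the same asymptotic risk in both experiments. We prove both of these conclusions for all three pairs. Section 6 discusses a necessary qualification of the formal definition in [4].

The result builds on Brown, Cai and Zhou [3], who proved a quantile coupling for medians and announced the version for bounded losses. See [6] for a survey of such couplings. Grama and Nussbaum [5] treat the full regression experiment with a known error law and bounded losses. I know of no proof of the theorem other than the one in [4]. The wavelet estimation and coupling theorems of [4] are separate results, and are neither used nor reproved here.

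## 2. What is new

For probability measures $P,Q$ and $b>0$, define
$$D_b(P,Q)=\sup_{1\le L\le e^b}\left|\log\frac{\mathbb E_PL}{\mathbb E_QL}\right|,$$
where $L$ ranges over measurable functions. For $i$ in bin $j$, put $a_i=f(i/n)-f(j/T)$, and let
$$\delta=\max_i|a_i|,\qquad v=\frac{T}{m^2}+n\delta^2 .$$

**Theorem 1.** There are constants $c,C>0$, depending only on $h$, with the following properties.

(a) Assume (A2). If $v\le c$ and $1\le\log n\le b\le c\min(m,T^{1/5})$, then
$$D_b(F_f,G_f)\le C\sqrt{bv}.$$
In particular, the same statement holds for $(F_f^*,G_f)$ with $\delta$ replaced by $0$.

(b) Assume (A1). If $n\delta^2\le1\le b\le cn$, then $D_b(E_f,E_f^*)\le C\sqrt{bn\delta^2}$.

**Corollary 2 (the Cai–Zhou theorem, with rates).** Assume (1). Let $(P,Q)$ be $(E_f,E_f^*)$ under (A1), or either of $(F_f^*,G_f)$ and $(F_f,G_f)$ under (A2) alone. For every $N>0$, all large $n$, and all measurable $L$ with $0\le L\le n^N$,
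$$|\mathbb E_PL-\mathbb E_QL|\le \frac{C_N}{\log n}\Big(\min\{\mathbb E_PL,\mathbb E_QL\}+n^{-N}\Big). \tag{2}$$
Moreover, for all large $n$, the densities $p,q$ satisfy
$$(P+Q)\Big(|\log(p/q)|\ge C/\sqrt{\log n}\Big)\le Ce^{-\log^2n}. \tag{3}$$
Both bounds are uniform in $f$. For $(F_f^*,G_f)$, no condition on $f$ is needed.

To apply (2), take $L$ to be the loss of a procedure as a function of the data, averaged over any randomisation. The two expectations are then its risks in the two experiments. Bound (3) gives the likelihood-ratio criterion of [4, Proposition 1] in both directions.

Two observations simplify the proof.

1. **The likelihood ratio is needed only up to a constant factor** (Lemma 3). The proof in [4] normalises the density by Stirling's formula, estimates the mean of the log-likelihood ratio, derives a tail bound, and converts that into a risk bound. One application of Jensen's inequality replaces these steps and gives both directions at once.

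2. **Pairing the observations handles unequal locations** (Lemma 4). The proof in [4] first makes the observations in each bin identically distributed, using $E^*$, $F^*$ and (A1). We compare $F$ with $G$ directly, so part (a) does not use part (b). The same formula gives the tail bound for the median, and it works for both parities of $m$. The density expansion in [4] is proved for odd $m$.

Removing (A1) is a strict gain. For example, uniform errors on $[-1,1]$ satisfy (A2) but not (A1).

**Borrowed ideas.** The absence of a cubic term in the expansion, which produces the quantity $T/m^2$, is the key observation of [4]. Lemma 3 is a two-sided variant of the Rényi change-of-measure inequality; see [1]. The permutation formula that begins the proof of Lemma 4 is classical [7, 2]. Everything we use is proved below.

## 3. A comparison lemma

By its definition, $D_b$ is symmetric, satisfies the triangle inequality, and does not increase when the same measurable map is applied to both laws. Also
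$$D_b\big(P,P(\,\cdot\mid A)\big)\le e^bP(A^c), \tag{4}$$
because the two expectations of $L$ are at least $1$ and differ by at most $e^bP(A^c)$.

**Lemma 3.** Suppose that $dP/dQ$ is proportional to $e^S$, and that $\mathbb E_Qe^{\pm tS}\le e^\lambda$ for some $t\ge1$ and both signs. Then
$$D_b(P,Q)\le (b+2\lambda)/t.$$

*Proof.* Given $1\le L\le e^b$, define the probability measure $d\mu=L\,dQ/\mathbb E_QL$. Then $\mu\le e^bQ$ and
$$\frac{\mathbb E_PL}{\mathbb E_QL}=\frac{\mathbb E_\mu e^S}{\mathbb E_Qe^S}.$$
The functions $z^t$ and $z^{-t}$ are convex on $(0,\infty)$, so
$$(\mathbb E_\mu e^S)^{\pm t}\le\mathbb E_\mu e^{\pm tS}\le e^{b+\lambda}.$$
Thus $|\log\mathbb E_\mu e^S|\le(b+\lambda)/t$. In the same way, $|\log\mathbb E_Qe^S|\le\lambda/t$. Add the two bounds. ∎

## 4. One bin

Assume (A2). Multiplying all the data by $2h(0)$ leaves $D_b$ unchanged and multiplies $\delta$ by a constant. For part (a) we may therefore assume that $h(0)=\frac12$, so that the Gaussian variance is $1/m$. All constants in this section depend only on $h$.

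Consider one bin $Y_i=a_i+\xi_i$, $1\le i\le m$, with $|a_i|\le\delta$. Let $x\le y$ be the middle observations, so that $x=y$ when $m$ is odd. Put
$$u=\frac{x+y}2,\qquad s=y-x,\qquad \rho=u^2+s,\qquad W=m\rho .$$
The median is $u$. For odd $m$ we have $s=0$, and densities are taken with respect to $du$. For even $m$ they are taken with respect to $du\,ds=dx\,dy$ on $s>0$.

Let $p$ be the density of $(u,s)$, and let $q$ be the probability density proportional to $e^{-W/2}$. Under $q$, the variable $u$ is $N(0,1/m)$, and $W$ is $\chi_1^2$ for odd $m$ and $\chi_3^2$ for even $m$.

**Lemma 4.** There are constants $C_0,C$ such that the following hold whenever $m\delta^2\le1$ and $C_0\le w\le m/C_0$.

(i) On $\{W\le w\}$, the ratio $p/q$ is proportional to $e^\ell$, where
$$|\ell|\le C\kappa\,(1+W^2),\qquad \kappa=1/m+\sqrt m\,\delta .$$

(ii) The event $\{W>w\}$ has probability at most $m^2e^{-w/6}$ under both $p$ and $q$.

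*Proof.* Put $k=\lfloor (m-1)/2\rfloor$ and
$$\alpha_i=H(x-a_i),\qquad \beta_i=1-H(y-a_i).$$
Exactly $k$ observations lie below $x$, and $k$ lie above $y$. Summing over the possible assignments gives
$$p=\frac1{k!^2}\sum_\pi h_\pi\prod_{r=1}^k\alpha_{\pi(2r-1)}\beta_{\pi(2r)} .$$
Here $\pi$ runs over the permutations of $\{1,\dots,m\}$, which count each assignment $k!^2$ times. The factor $h_\pi$ is $h(x-a_{\pi(m)})$ for odd $m$, and $h(x-a_{\pi(m-1)})\,h(y-a_{\pi(m)})$ for even $m$. In both cases $\int h_\pi\le1$.

Average over the $2^k$ ways of swapping the entries within the $k$ pairs. This gives
$$p=\frac{m!}{4^kk!^2}\;\operatorname*{Avg}_\pi\; h_\pi\prod_{r=1}^kK_{\pi(2r-1),\pi(2r)}, \tag{5}$$
where
$$K_{ij}=2(\alpha_i\beta_j+\alpha_j\beta_i)=(\alpha_i+\beta_i)(\alpha_j+\beta_j)-(\alpha_i-\beta_i)(\alpha_j-\beta_j). \tag{6}$$
The constant in (5) is at most $m^2$, since $\binom{2k}k\le4^k$.

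(i) On $\{W\le w\}$ we have $\rho\le1/C_0$ and $\delta\le m^{-1/2}\le1/C_0$. Both are small if $C_0$ is large. The points $x-a_i$ and $y-a_i$ lie within $2\sqrt\rho+\delta$ of zero, where (A2) gives $h=\frac12+O(\rho+\delta^2)$. Hence
$$\alpha_i+\beta_i=1-\int_{x-a_i}^{y-a_i}h=1-\frac s2+O(\rho^2+\delta^2),$$
$$\alpha_i-\beta_i=\int_0^{x-a_i}h+\int_0^{y-a_i}h=u+O(\rho^{3/2}+\delta).$$
Substituting in (6) gives $K_{ij}=1-s-u^2+O(\rho^2+\delta\sqrt\rho+\delta^2)$, so
$$\log K_{ij}=-\rho+O(\rho^2+\delta\sqrt\rho+\delta^2). \tag{7}$$

Also $h_\pi$ equals $e^{O(\rho+\delta^2)}$ times $\frac12$ or $\frac14$, according to the parity of $m$, and $k=m/2+O(1)$. Thus every term in (5), and therefore their average, equals a common constant times
$$\exp\Big(-\frac{m\rho}2+O\big(\rho+m\rho^2+m\delta\sqrt\rho+m\delta^2\big)\Big).$$
Since $m\delta^2\le1$, the error in the exponent is
$$O\Big(\frac{W+W^2}m+\sqrt m\,\delta\,(\sqrt W+1)\Big)=O\big(\kappa(1+W^2)\big).$$

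(ii) Put $\rho_0=w/m$. Then $\rho_0\le1/C_0$ and $\delta^2\le\rho_0/C_0$. For large $C_0$, (7) therefore gives $K_{ij}\le e^{-\rho_0/2}$ on $\{\rho=\rho_0\}$.

Any point with $\rho>\rho_0$ can be moved to that set without decreasing $K_{ij}$. First decrease $s$ with $u$ fixed, which can only increase the $\alpha$'s and $\beta$'s. If $s$ reaches $0$ while $\rho>\rho_0$, then $|u|>\sqrt{\rho_0}\ge\delta$ and
$$K_{ij}=1-\big(2H(u-a_i)-1\big)\big(2H(u-a_j)-1\big).$$
The two factors have the same sign, and their absolute values do not increase as $|u|$ decreases to $\sqrt{\rho_0}$.

Thus $0\le K_{ij}\le e^{-\rho_0/2}$ on all of $\{W>w\}$. Integrating (5) and using $k\ge m/3$,
$$\int_{W>w}p\le m^2e^{-k\rho_0/2}\le m^2e^{-w/6}.$$
Under $q$, the bound follows from Markov's inequality and $\mathbb E_qe^{W/6}\le(3/2)^{3/2}<2$. ∎

## 5. Proofs of the results

**Proof of Theorem 1(a).** Subtract $f(j/T)$ from the observations in bin $j$, and apply Lemma 4 with $w=24b$. Its hypotheses hold when $c$ is small, since $m\delta^2\le v\le c$, $b\le cm$ and $b\ge\log m\ge\log(1/c)$.

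Let $P$ and $Q$ be the products over the bins of the laws with densities $p_j$ and $q$. The map $(u_j,s_j)_j\mapsto(f(j/T)+u_j)_j$ sends them to $F_f$ and $G_f$. Let $P',Q'$ be these laws conditioned on $\{W_j\le w\text{ for all }j\}$. By (4) and Lemma 4(ii), both $D_b(P,P')$ and $D_b(Q,Q')$ are at most
$$e^b\,Tm^2e^{-4b}\le n^2e^{-3b}\le1/n.$$

By Lemma 4(i), $dP'/dQ'$ is proportional to $e^S$, where
$$S=\sum_{j=1}^TZ_j,\qquad Z_j=\ell_j-\mathbb E_{Q'}\ell_j.$$
Centring changes only the constant of proportionality. Under $Q'$ the $Z_j$ are independent, and the moments of $W_j$ are at most those of $\chi_3^2$. Hence
$$\mathbb E_{Q'}Z_j^2\le C\kappa^2,\qquad |Z_j|\le C\kappa b^2,\qquad T\kappa^2\le2v .$$

Take $t=\sqrt{b/v}\ge1$. Then $t|Z_j|\le C\sqrt{2b^5/T}\le1$ when $c$ is small. Since $e^z\le1+z+z^2$ for $|z|\le1$,
$$\mathbb E_{Q'}e^{\pm tS}\le(1+Ct^2\kappa^2)^T\le e^{2Cb}.$$
Lemma 3 and the triangle inequality now give
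$$D_b(F_f,G_f)\le(1+4C)\sqrt{bv}+2/n.$$
Finally, $1/n\le1/m\le\sqrt{bv}$. ∎

**Proof of Theorem 1(b).** We may assume $\delta>0$. Take $t=\sqrt{b/(n\delta^2)}\ge1$. For $c<\varepsilon^2$ we have $|a_i|\le t|a_i|\le\sqrt{b/n}<\varepsilon$. Since $r_{a_i}$ and $r_{-a_i}$ are almost surely finite, $h$ and $h(\cdot-a_i)$ define equivalent measures.

So $dE_f/dE_f^*$ is proportional to $e^S$, where under $E_f^*$ the variable $S$ is a sum of independent variables distributed as $r_{a_i}-\mathbb Er_{a_i}$. By (A1),
$$\mathbb E_{E_f^*}e^{\pm tS}\le e^{Ct^2n\delta^2}=e^{Cb}.$$
Apply Lemma 3. ∎

**Proof of Corollary 2.** Under (1),
$$T/m^2\asymp\log^{-3}n,\qquad n\delta^2\le M^2nT^{-2d}=o(\log^{-3}n).$$
Theorem 1 therefore gives $D_b(P,Q)\le C\sqrt{b/\log^3n}$ for large $n$ and $\log n\le b\le\log^2n$.

For (2), apply this bound to $1+n^NL$ with $b=(2N+1)\log n$. It shows that
$$\left|\log\frac{\mathbb E_PL+n^{-N}}{\mathbb E_QL+n^{-N}}\right|\le\frac{C\sqrt{2N+1}}{\log n},$$
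which implies (2).

For (3), take $b=\log^2n$ and $\eta=C/\sqrt{\log n}$, so that $D_b(P,Q)\le\eta$. Let $A=\{p\ge e^{2\eta}q\}$ and $z=(e^b-1)P(A)$. The test function $1+(e^b-1)\mathbf 1_A$ gives
$$1+z\le e^\eta(1+e^{-2\eta}z),$$
that is, $z\le e^\eta$. Hence $Q(A)\le P(A)\le e^\eta/(e^b-1)$. Interchanging $P$ and $Q$ completes the proof. ∎

## 6. The additive definition of equivalence

This section is not part of the proof. It explains why the conclusion (2) is stated with a relative error.

Definitions 1 and 2 of [4] ask that risks can be matched up to an *additive* $o(1)$. The derivation of Proposition 1 in [4, §2.2] assumes that the risk converges to a finite constant. Bound (2) gives additive matching, using the same procedure in both experiments, whenever the risks are uniformly $o(\log n)$. This covers all bounded losses, and all polynomially bounded losses with bounded risk.

Some restriction on the risk is necessary. Without one, the additive statement is false for all three pairs, as the following example shows.

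Take standard normal errors, odd $m=2k+1$, $d\le1$ and $a=n^{-2}$. Let $f_0=0$, and let $f_1$ be the tent function of height $a$ supported on $[1/T-1/n,\,1/T+1/n]$. Both satisfy (1) for large $n$. Test $f_0$ against $f_1$, with loss $n^4$ for a wrong decision. The smallest possible sum of the two risks is $n^4(1-\tau)$, where $\tau$ is the total variation distance between the two laws.

In $E$, and hence in $F$, we have $\tau\le a$. In $E^*$ and $G$ we have $\tau\asymp a\sqrt m$. In both $F^*$ and $G$ the noise density $g$ is symmetric and unimodal, so
$$\tau=\int_{-a/2}^{a/2}g=a\,g(0)\big(1+O(ma^2)\big).$$
The ratio of the values of $g(0)$ in $F^*$ and $G$ is
$$\sqrt{\frac{\pi m}2}\binom{2k}k4^{-k}=1+\frac1{4m}+O(m^{-2}).$$
So in each of the three pairs the values of $\tau$ differ by at least a constant times $a/\sqrt m$. The optimal sums of risks then differ by at least a constant times $n^2/\sqrt m$, which tends to infinity.

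## References

1. R. Atar, K. Chowdhary and P. Dupuis. Robust bounds on risk-sensitive functionals via Rényi divergence. *SIAM/ASA J. Uncertain. Quantif.* 3 (2015), 18–33. arXiv:1310.6391.
2. R. B. Bapat and M. I. Beg. Order statistics for nonidentically distributed variables and permanents. *Sankhyā Ser. A* 51 (1989), 79–93.
3. L. D. Brown, T. T. Cai and H. H. Zhou. Robust nonparametric estimation via wavelet median regression. *Ann. Statist.* 36 (2008), 2055–2084. arXiv:0810.4802.
4. T. T. Cai and H. H. Zhou. Asymptotic equivalence and adaptive estimation for robust nonparametric regression. *Ann. Statist.* 37 (2009), 3204–3235. arXiv:0909.0343.
5. I. Grama and M. Nussbaum. Asymptotic equivalence for nonparametric regression. *Math. Methods Statist.* 11 (2002), 1–36. arXiv:2412.14800.
6. D. M. Mason and H. H. Zhou. Quantile coupling inequalities and their applications. *Probab. Surv.* 9 (2012), 439–479.
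7. R. J. Vaughan and W. N. Venables. Permanent expressions for order statistic densities. *J. Roy. Statist. Soc. Ser. B* 34 (1972), 308–310.
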